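\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\PosCom}{\mathsf{PosCom}\langle k\rangle}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Mid}{\mathrm{Middle}}
\newcommand{\Bot}{\mathrm{Bottom}}

\title{Possible Committees under Thiele Rules:\\ One Reduction for All Weight Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of deciding whether a given committee can win an approval election in which some approvals are unknown and are constrained by partial orders. Imber, Israel, Brill, and Kimelfeld showed that this problem is NP-complete under every Thiele rule, for every sufficiently large fixed committee size. Their proof combines three reductions, chosen according to the weight function, with two lemmas that transfer hardness between rules and between committee sizes. We give a short proof by a single reduction from vertex cover. It treats all rules and all committee sizes directly, and it applies from the smallest size at which hardness is possible. A small modification completes the classification of Thiele rules when the unknown candidates are linearly ordered.
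\end{abstract}

\section{Introduction}

In approval-based committee voting, each voter names the candidates she approves, and a rule selects $k$ candidates. A Thiele rule does so by maximizing total satisfaction, where a voter who approves $x$ of the selected candidates has satisfaction $w(x)$. When the ballots are only partly known, a basic question is whether a given committee can still win.

\citet{IIBK} studied this question, called $\PosCom$, for a fixed committee size $k$. In their \emph{poset approval} model, each voter has a partial order over the candidates on which her opinion is unknown, and approving one of them commits her to all those above it. Their main theorem says that for every weight function $w$ there is a $k^*$ such that $\PosCom$ is NP-complete for all fixed $k\ge k^*$. Their argument yields $k^*=j+1$, where $j$ is the least integer with $w(j)>0$.

We prove this theorem, with the same $k^*$, by one reduction. The only external fact we use is the NP-completeness of vertex cover. Vertices become voters and edges become candidates. The target committee $W$ has a distinguished member $b$, and a vertex can approve $b$ only if it also approves every edge that it does \emph{not} touch. Two comparisons then encode the problem.
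\begin{itemize}
\item For $W$ to withstand the replacement of $b$ by an edge, an endpoint of that edge must approve $b$. So the supporters of $b$ form a vertex cover.
\item For $W$ to withstand a committee made up entirely of edges, $b$ must have few supporters. So the cover is small.
\end{itemize}
Two devices make the shape of $w$ irrelevant. First, a ballot can in effect be subtracted from a profile by adding all other ballots of the same size. Second, taking disjoint copies of the graph lets us ignore any constant error in the second comparison. As a result, we never have to compute the score of a committee.

\paragraph{Overview.}
Section~\ref{sec:related} compares our proof with earlier work. Sections~\ref{sec:prelim} and~\ref{sec:models} give the definitions. The main proof is in Section~\ref{sec:poset}. Sections~\ref{sec:small} and~\ref{sec:linear} contain two supplements that the main proof does not use, and Section~\ref{sec:discussion} concludes.

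\section{Related Work}\label{sec:related}

\paragraph{Approval voting with incomplete information.}
The closest work is that of \citet{IIBK}; we follow the numbering of its arXiv version. There, the main theorem (Theorem~7) is assembled from several parts. A reduction from one-in-three positive 3SAT handles Chamberlin--Courant with $k=2$ (Theorem~2). Two reductions from exact cover by 3-sets handle $k=2$ for $w(1)<w(2)\le 2w(1)$ and for $w(2)>2w(1)>0$, respectively (Theorem~5). Lemma~1 shifts and rescales weight functions, Lemma~2 enlarges the committee, and a final case distinction on $w$ selects the appropriate chain of reductions. We know of no other proof of the theorem. The case of Approval Voting goes back to \citet{BGLMR}.

Our vertex voters adapt two ideas from \citet{IIBK}. In their exact cover reductions, a voter selects a set by approving a member of the target committee, which forces her to approve the elements of that set. In their reduction for Chamberlin--Courant, a voter approves the clauses that do not contain her variable. What is new here is a construction that works for all $w$ and $k$ at once.

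\paragraph{Possible winners.}
Possible winners were introduced for ranked ballots by \citet{KL}. Adding complete votes to adjust scores is a standard step in the hardness proofs of that area~\citep{BD,XC}, and our balancing voters are a version of it based on a folklore symmetry argument. Creating an additive gap from disjoint copies of a graph is a textbook technique~\citep[Chapter~6]{GJ}.

\section{Preliminaries}\label{sec:prelim}

Let $C$ be a finite set of candidates. A \emph{committee} is a subset of $C$ of size $k$. An \emph{approval profile} assigns a ballot $A(v)\subseteq C$ to each voter $v$. A \emph{weight function} is a non-decreasing map $w\colon\mathbb N\to\mathbb Q_{\ge0}$ with $w(0)=0$ that is not identically zero. Voter $v$ \emph{gives} $w(|S\cap A(v)|)$ points to a committee $S$, so no voter gives more than $w(k)$. The \emph{score} of $S$ is the sum of its points, and under the rule \emph{$w$-Thiele} all committees of maximum score win. Examples are Approval Voting (AV) with $w(x)=x$, Proportional Approval Voting (PAV) with $w(x)=\sum_{i=1}^x 1/i$, and Chamberlin--Courant (CC) with $w(x)=\min\set{x,1}$.

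Throughout, $j\ge1$ is the least integer with $w(j)>0$. Scaling $w$ does not affect the winners, so we assume that $w(j)=1$.

A \emph{vertex cover} of a graph is a set of vertices containing an endpoint of every edge. Given a graph $H$ and an integer $p$, it is NP-complete to decide whether $H$ has a vertex cover of size at most $p$~\citep{Karp}. We may assume that $H$ has an edge and that $0\le p\le |V(H)|$.

\section{Models of Incompleteness}\label{sec:models}

\paragraph{Poset approval.}
A \emph{partial vote} of a voter $v$ splits $C$ into three sets $\Top(v)$, $\Mid(v)$, and $\Bot(v)$, and specifies a partial order $\succeq_v$ on $\Mid(v)$. A ballot \emph{completes} this vote if it is the union of $\Top(v)$ and an upward closed set $M\subseteq\Mid(v)$; that is, $y\in M$ and $x\succeq_v y$ imply $x\in M$. An ordinary ballot is the special case $\Mid(v)=\emptyset$. A \emph{completion} of a profile of partial votes chooses a completing ballot for every voter.

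\paragraph{Linear incomplete approval.}
Here every $\succeq_v$ is required to be a linear order, so the sets $M$ are its prefixes.

\paragraph{Possible committees.}
A committee is \emph{possible} if it wins in at least one completion. For fixed $w$ and $k$, the problem $\PosCom$ asks whether a given committee $W$ is possible for a given profile of partial votes. It belongs to NP, since we can guess a completion and compare $W$ with the at most $|C|^k$ committees.

\section{Computing Possible Committees}\label{sec:poscom}

\subsection{Poset Approval}\label{sec:poset}

The following is the main theorem of \citet{IIBK}, with $k^*=j+1$ made explicit. For AV, PAV, and CC, it covers every $k\ge2$.

\begin{theorem}\label{thm:main}
For every weight function $w$ and every fixed $k\ge j+1$, the problem $\PosCom$ under $w$-Thiele is NP-complete in the poset approval model.
\end{theorem}

\begin{proof}
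Let $r$ be the least integer with $w(r)=w(k)$, so that $1\le r\le k$. Define the constants
\[
\delta=w(k)-w(r-1)>0,\qquad L=\lceil w(k)\rceil,\qquad c=2kL+\tbinom{k-1}{j}L .
\]
Given an instance $(H,p)$ of vertex cover, let $G=(U,E)$ consist of $c+1$ disjoint copies of $H$, and let $q=(c+1)p$. Then $|E|\ge k$ and $q\le|U|$. For $u\in U$, let $E_u$ be the set of edges that are \emph{not} incident to $u$.

\medskip\noindent\emph{The election.}
Take a set $D$ of $k-1$ new candidates and one more new candidate $b$. Let $W=D\cup\set b$ and $C=W\cup E$, and fix a subset $D_0\subseteq D$ of size $r-1$. There are four groups of voters, and only the first has uncertainty.
\begin{enumerate}
\item Each $u\in U$ is a \emph{vertex voter} with $\Top(u)=\emptyset$, $\Mid(u)=W\cup E_u$, and $\Bot(u)=E\setminus E_u$. Her only constraints are $e\succeq_u b$ for $e\in E_u$.
\item A single \emph{challenger} approves $D_0\cup E$.
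\item For each $j$-element subset of $D$, there are $L$ \emph{anchors} with this ballot.
\item For each $(k-1)$-element subset of $C$ other than $D$, there are $|U|-q$ \emph{balancing voters} with this ballot.
\end{enumerate}
As $w$ and $k$ are fixed, the construction takes polynomial time. By symmetry, the sum of $w(|S\cap T|)$ over \emph{all} $(k-1)$-element sets $T\subseteq C$ has the same value $\sigma$ for every committee $S$. Hence the balancing voters together give $S$
\begin{equation}\label{eq:balance}
(|U|-q)\bigl(\sigma-w(|S\cap D|)\bigr)
\end{equation}
points. We show that $W$ is possible if and only if $H$ has a vertex cover of size at most $p$.

\medskip\noindent\emph{From a cover to a completion.}
If $H$ has such a cover, then $G$ has a vertex cover $K$ of size exactly $q$. Let each $u\in K$ approve $D_0\cup E_u\cup\set b$, and let the other $|U|-q$ vertex voters approve $D$. By~\eqref{eq:balance}, the latter voters and the balancing voters together give the same total to every committee, so we can ignore them.

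Each voter in $K$ gives $W$ the maximum $w(r)=w(k)$, and each anchor gives $W$ her maximum $w(j)=1$. The challenger gives $W$ exactly $w(r-1)$, which is $\delta$ below her maximum. It therefore suffices to show that every committee $S\ne W$ gets at least $\delta$ fewer points than $W$ from the anchors or from $K$.
\begin{itemize}
\item If $S$ misses some $d\in D$, choose a $j$-element subset of $D$ containing $d$, which exists since $1\le j\le k-1$. The $L\ge\delta$ anchors with this ballot give $S$ nothing.
\item Otherwise, $S=D\cup\set e$ for an edge $e$. An endpoint of $e$ lies in $K$, and she gives $S$ only $w(r-1)=w(k)-\delta$.
\end{itemize}
Thus $W$ wins.

\medskip\noindent\emph{From a completion to a cover.}
Suppose that $W$ wins in some completion, and let $K$ be the set of vertex voters who approve $b$.

First compare $W$ with $D\cup\set e$, where $e$ is any edge. The anchors give these committees equal points, and by~\eqref{eq:balance} so do the balancing voters in total. The challenger gives $\delta$ more to $D\cup\set e$. Hence some vertex voter $u$ gives more to $W$, which means that she approves $b$ but not $e$. Then $u\in K$ and $e\notin E_u$, so $u$ is an endpoint of $e$. Thus $K$ is a vertex cover of $G$.

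Next compare $W$ with a committee $R$ consisting of any $k$ edges. The points for $W$ minus the points for $R$ are bounded as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Voters & Total is at most & Reason\\
\midrule
$U\setminus K$ & $(|U|-|K|)\,w(k-1)$ & they do not approve $b$\\
in $K$, incident to an edge of $R$ & $2kL$ & there are at most $2k$ of them\\
the rest of $K$, and the challenger & $0$ & they approve all of $R$\\
anchors & $\binom{k-1}{j}L$ & each gives $W$ one point\\
balancing voters & $-(|U|-q)\,w(k-1)$ & Equation~\eqref{eq:balance}\\
\bottomrule
\end{tabular}
\end{center}
Since $W$ wins, the sum $c-(|K|-q)\,w(k-1)$ of these bounds is nonnegative. As $w(k-1)\ge w(j)=1$, we obtain
\[
|K|\le q+c<(c+1)(p+1).
\]
So one of the $c+1$ copies of $H$ contains at most $p$ vertices of $K$, and these vertices cover that copy.
\end{proof}

\subsection{Smaller Committees}\label{sec:small}

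The bound $k\ge j+1$ cannot be improved unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:small}
For every fixed $k\le j$, the problem $\PosCom$ under $w$-Thiele can be solved in polynomial time in the poset approval model.
\end{theorem}

\begin{proof}
Since $k\le j$, a voter gives $w(k)$ to the committees contained in her ballot and $0$ to all others. If $W\cap\Bot(v)\ne\emptyset$, let $v$ approve $\Top(v)$. Otherwise, let her approve the smallest completing ballot that contains $W$, namely $\Top(v)$ together with the upward closure of $W\cap\Mid(v)$.

For every committee $S$, this choice maximizes the points that $v$ gives to $W$ minus those that she gives to $S$. In the first case, $W$ always gets $0$ and the chosen ballot is contained in every completing ballot. In the second case, the chosen ballot yields a nonnegative difference, a ballot not containing $W$ yields a nonpositive one, and any other completing ballot is a superset of the chosen one that gives $W$ the same points. Hence it suffices to test whether $W$ wins in this one completion.
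\end{proof}

\subsection{Linear Incomplete Approval}\label{sec:linear}

The reduction of Theorem~\ref{thm:main} can be carried out with linear orders whenever $w$ takes two distinct positive values on $\set{1,\dots,k}$.

\begin{theorem}\label{thm:linear}
For every fixed $k$ with $w(k)>1$, the problem $\PosCom$ under $w$-Thiele is NP-complete in the linear model.
\end{theorem}

\begin{proof}
Now $k\ge r>j$, so $w(r-1)\ge1$. We make two changes to the election. A vertex voter $u$ has $\Mid(u)=D_0\cup E_u\cup\set b$, linearly ordered with $D_0$ first, $E_u$ next, and $b$ last; all other candidates are in $\Bot(u)$. The ballots of the balancing voters are the $(r-1)$-element subsets of $C$ other than $D_0$, again with $|U|-q$ voters each. Then~\eqref{eq:balance} holds with $D_0$ in place of $D$, for a new constant $\sigma$.

Given a cover $K$, let the vertex voters outside $K$ approve $D_0$ instead of $D$. Both kinds of vertex ballots are prefixes, and $W$ wins by the same argument. Conversely, suppose that $W$ wins. Approving $b$ still forces $u$ to approve $E_u$, and both $W$ and $D\cup\set e$ contain $D_0$, so the first comparison is unchanged. In the second, $w(k-1)$ is replaced by $w(r-1)$ in the first and last rows of the table. Since $w(r-1)\ge1$, we again obtain $|K|\le q+c$.
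\end{proof}

\citet[Theorem~4]{IIBK} show that in the linear model, $\PosCom$ is solvable in polynomial time for every fixed $k$ and every weight function with values in $\set{0,1}$. If $w(k)\le1$, then $w$ agrees with such a function on $\set{0,\dots,k}$, so Theorem~\ref{thm:linear} completes the classification for this model. Their hardness results for the linear model require three consecutive distinct values of $w$, which excludes, for example, $w(x)=\lceil x/2\rceil$.

\section{Discussion}\label{sec:discussion}

A single reduction from vertex cover shows that, in the poset approval model, $\PosCom$ is NP-complete whenever $w(k-1)>0$, and the problem is polynomial otherwise. In the linear model, the corresponding condition is that $w$ takes two distinct positive values on $\set{1,\dots,k}$. Our reduction relies on the order constraints of the vertex voters. It therefore says nothing about the three-valued model of \citet{IIBK}, in which the unknown candidates are unordered.

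\end{document}
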